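\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\CP}{\mathrm{CP}}

\title{Nash Social Welfare under Separable, Piecewise-Linear\\ Concave Utilities by Raising One Bid at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anari, Mai, Oveis Gharan and Vazirani proved that the \emph{Nash social welfare (NSW)} of indivisible items can be approximated within a factor of 2 in polynomial time when utilities are separable, piecewise-linear and concave. We give a short, elementary proof. The algorithm is an auction with one rule: an agent whose winning bids total less than 1 multiplies her next bid, in cyclic order, by $1+\eps$. It achieves the factor $(1+\eps)e^{1/e}$, which was previously reached by a more involved algorithm. It uses no fractional allocation, rounding, linear program or augmenting path.
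\end{abstract}

\section{Introduction}

The Nash social welfare of an allocation is the geometric mean of the agents' utilities. For indivisible items and additive utilities, Cole and Gkatzelis \cite{CG15} obtained the first constant factor approximation by rounding a spending-restricted market equilibrium. Their factor was lowered to 2 in \cite{CDG+17}, and a factor of $e$ was obtained from stable polynomials in \cite{AOSS17}.

Anari, Mai, Oveis Gharan and Vazirani \cite{AMOV18} carried both methods over to separable, piecewise-linear concave (SPLC) utilities. Their factor 2 algorithm computes an equilibrium of a new market by scaling and maximum flows, and then appeals to the rounding analysis of \cite{CDG+17}. Their second approach loses a factor of $e^2$ against a convex program, and rests on an inequality for stable polynomials from \cite{AO17}.

Two simpler methods have appeared since. Barman, Krishnamurthy and Vaish \cite{BKV18} reached $e^{1/e}+\eps$ for additive utilities by computing an integral allocation, with prices, in which all agents spend about the same up to one item. Chaudhury et al.\ \cite{CCG+22} extended this to SPLC utilities, even with utility caps; theirs is the simplest earlier proof of the theorem of \cite{AMOV18} that we know. Their algorithm alternates swaps along shortest improving paths with price increases governed by four kinds of events, and their analysis passes through an auxiliary instance with partly divisible items. The other method, developed for additive utilities with weighted agents, solves a linear or convex program and applies Shmoys--Tardos rounding \cite{FL25,FHL26}. For additive utilities, a longer argument along these lines now gives a factor slightly below $e^{1/e}$ \cite{Vis26}.

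We show that a plain ascending auction suffices.

\subsection{Problem Formulation}

There are $n$ agents and $m$ item types, with $k_i\ge 1$ items of type $i$ and $K=\sum_i k_i$ items in all. The input lists the marginal utilities
\[ u_{ai1}\ge u_{ai2}\ge\dots\ge u_{aik_i}\ge 0 \]
of each agent $a$ for successive items of each type $i$. After clearing denominators, these are integers.

Let $T$ be the set of triplets $t=(a,i,j)$ with $1\le j\le k_i$. For $S\subseteq T$, let $S_a$ be the set of triplets of agent $a$ in $S$. For a vector $v$ indexed by $T$, write $v(S)=\sum_{t\in S}v_t$. An \emph{allocation} is a set $S\subseteq T$ containing at most $k_i$ triplets of each type $i$. We wish to maximize
\[ \NSW(S)=\Big(\prod_{a=1}^n u(S_a)\Big)^{1/n}, \]
and we denote the maximum by $\OPT$. This is the integer program of \cite{AMOV18}. If agent $a$ is handed one item for each triplet of $S_a$, her utility is at least $u(S_a)$, because marginal utilities decrease. Conversely, every way of handing out the items is described by an allocation for which equality holds.

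We assume that $\OPT>0$. This holds exactly when the agents can be matched to distinct items that they value positively, which can be tested in polynomial time. If the test fails, every allocation is optimal.

\subsection{Contributions}

Fix $\eps>0$ such that $1/\eps$ is an integer.

\begin{theorem}\label{thm:main}
The auction in Figure~\ref{fig:auction} runs in time polynomial in the input size and $1/\eps$, and returns an allocation $W$ with
\[ \OPT\le(1+\eps)\,e^{1/e}\,\NSW(W). \]
In particular, with $\eps=1/3$ it is a deterministic polynomial time factor 2 approximation algorithm for NSW under SPLC utilities.
\end{theorem}

The contribution is the algorithm and its analysis; the ratio is already in \cite{CCG+22}. The same auction also gives the guarantee in the second theorem of \cite{AMOV18}. Let $\CP$ be the $n$-th root of the value of their convex program, which is recalled in \eqref{eq:cp} below.

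\begin{theorem}\label{thm:cp}
The allocation $W$ satisfies $\OPT\le\CP\le(1+\eps)\,e^{1+1/e}\,\NSW(W)$. With $\eps=1/3$, the last factor is less than $2e<e^2$.
\end{theorem}

In both theorems the auction replaces the procedures of \cite{AMOV18}; we do not reanalyze those procedures.

\subsection{Techniques}

\paragraph{Techniques Used in the Algorithm.}
The goal is the kind of outcome used in \cite{BKV18,CCG+22}: items go to the highest bidders, and spending is equal up to one item. Those algorithms compare every agent with the current least spender, and move items along paths to keep that comparison under control. We instead fix the target spending at 1 and let agents fall below it any number of times. Only an agent below the target raises a bid, and she raises just one, so she overshoots by at most one item. An agent who loses an item cannot violate this bound, so nothing has to be repaired. Termination follows from a pigeonhole argument.

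Ascending auctions for matching go back to \cite{DGS86,Ber88}. Algorithms that rescale an agent's bids and let items pass to the highest bidder appear in \cite{CG10,KS21}; the latter treats a smoothed version of NSW. An auction for SPLC utilities with caps is given in \cite{GHV19}. It computes a fractional equilibrium, which is then rounded for a factor of about $2.404$.

\paragraph{Techniques Used in the Analysis.}
We bound the logarithm of a bundle's value by a sum, over its items, of one increasing function $\phi$. The highest bids maximize any such sum, so the comparison with $\OPT$ reduces to an inequality about a single agent. The bound through $\phi$ is the linear bound of Feng, Hu and Li \cite{FHL26}, with their water level fixed at $e$. They also give a short proof of the $e^{1/e}$ estimate of \cite{BKV18} for identical agents, and Lemma~\ref{lem:agent} is a per-agent form of that estimate.

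\subsection{Overview of the Paper}

Section~\ref{sec:auction} contains the whole proof of Theorem~\ref{thm:main} and uses no outside result. Section~\ref{sec:cp}, which is not needed for that proof, derives Theorem~\ref{thm:cp}.

\section{The Auction-Based Approach}\label{sec:auction}

\subsection{The Algorithm}

Every triplet $t$ carries a \emph{bid} $b_t\ge0$. For each type $i$, the $k_i$ triplets of that type with the highest bids \emph{win}, with ties broken by a fixed order on $T$. The set $W$ of winning triplets is an allocation. Agent $a$ is \emph{hungry} if $b(W_a)<1$. Each agent arranges her $K$ triplets in a fixed cyclic order and keeps a pointer into it.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
$W=\textsc{Auction}(u,\eps)$
\begin{enumerate}
\item Let $U=1+u(T)$, and set $b_t=u_t/U$ for all $t\in T$.
\item While there is a hungry agent: choose one, multiply the bid at her pointer by $1+\eps$, advance her pointer, and update $W$.
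\item Return $W$.
\end{enumerate}
\end{minipage}}
\caption{The Auction.}\label{fig:auction}
\end{figure}

\begin{lemma}\label{lem:inv}
The following hold throughout the auction.
\begin{enumerate}
\item[(a)] Each agent $a$ has a number $\lambda_a>0$ such that $\lambda_au_t\le b_t\le(1+\eps)\lambda_au_t$ for all $t\in T_a$.
\item[(b)] The winning bids of any agent, leaving out her largest one, total less than $1$.
\item[(c)] $\sum_{t\in S}f(b_t)\le\sum_{t\in W}f(b_t)$ for every allocation $S$ and every nondecreasing $f:\R_{\ge0}\to\R_{\ge0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $\lambda_a=(1+\eps)^r/U$, where $r$ is the number of full cycles made by the pointer of $a$. Part (c) holds type by type, by the definition of $W$.

Part (b) holds at the start, when all bids together total less than 1. Suppose that agent $a$ raises the bid on $t$. No other bid changes, and no triplet other than $t$ can enter $W$. Since $a$ was hungry, her winning bids other than $b_t$ still total less than 1, which gives (b) for her. Every other agent can only lose winning triplets, and this preserves (b).
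\end{proof}

\subsection{Running Time}

\begin{lemma}\label{lem:time}
The auction stops after $O(n^2K\eps^{-1}\log U)$ raises.
\end{lemma}

\begin{proof}
Let $C=2U$. By (a), any two positive bids of one agent are within a factor $C$ of each other. Let $\beta_a$ be the largest bid of agent $a$, winning or not. We claim that a hungry agent $a_0$ always has $\beta_{a_0}<C^n$.

Suppose not. There are only $n-1$ other agents, so one of the $n$ intervals $[C^s,C^{s+1})$ with $s=0,\dots,n-1$ contains no $\beta_a$. Fix such an $s$ and call a bid \emph{high} if it is at least $C^s$. Let
\[ A=\{a:\beta_a\ge C^{s+1}\}, \]
so that $a_0\in A$. Every positive bid of an agent in $A$ is high, and no agent outside $A$ has a high bid.

Since $\OPT>0$, an optimal allocation contains a positive bid of every agent, and hence at least $|A|$ high bids. By (c), applied to the indicator function of $[C^s,\infty)$, so does $W$. But high bids are at least 1. Thus each agent of $A$ has at most one high bid in $W$, by (b), and the hungry agent $a_0$ has none. This contradiction proves the claim.

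After $r$ cycles, agent $a$ has $\beta_a\ge(1+\eps)^r/U$. She can therefore be hungry only while $(1+\eps)^r<UC^n$. So each of the $n$ agents makes $O(n\eps^{-1}\log U)$ cycles, of $K$ raises each.
\end{proof}

Every bid has the form $u_t(1+\eps)^r/U$ with $r=O(n\eps^{-1}\log U)$, so it has polynomially many bits. Hence the auction runs in polynomial time.

\subsection{Approximation Guarantee}

From now on, $b$, $\lambda$ and $W$ have their final values. Replace the logarithm below $e$ by its tangent through the origin:
\[ \phi(s)=\begin{cases} s/e & \text{if } 0\le s\le e,\\ \ln s & \text{if } s\ge e.\end{cases} \]
Then $\phi$ is increasing and $\ln s\le\phi(s)\le s/e$. Also, $\phi$ is concave with $\phi(0)=0$, so it is subadditive.

\begin{lemma}\label{lem:agent}
Every agent $a$ satisfies $\sum_{t\in W_a}\phi(b_t)\le\ln b(W_a)+1/e$.
\end{lemma}

\begin{proof}
Let $B=b(W_a)$ and let $g$ be her largest winning bid. She is not hungry, so (b) gives $1\le B<g+1$. The sum in the lemma is at most $\phi(g)+(B-g)/e$.

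If $g\ge e$, this is at most $\ln g+1/e\le\ln B+1/e$. If $g<e$, it equals $B/e$, and $B\in[1,e+1]$. The inequality $B/e\le\ln B+1/e$ holds at both ends of this interval, and hence on all of it by concavity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be an optimal allocation. By (a), the bound $\ln\le\phi$, subadditivity, and (c),
\[ \sum_a\ln\big(\lambda_au(S_a)\big)\le\sum_a\phi\big(b(S_a)\big)\le\sum_{t\in S}\phi(b_t)\le\sum_{t\in W}\phi(b_t). \]
By Lemma~\ref{lem:agent} and (a),
\begin{equation}\label{eq:alg}
\sum_{t\in W}\phi(b_t)\le\sum_a\ln\big((1+\eps)\lambda_au(W_a)\big)+\frac ne.
\end{equation}
The $\lambda_a$ cancel, leaving $\OPT\le(1+\eps)e^{1/e}\,\NSW(W)$. The running time was bounded above, and $\frac43e^{1/e}<1.93$.
\end{proof}

\section{Comparison with the Convex Program}\label{sec:cp}

\subsection{Preliminaries}

Products of vectors are taken coordinatewise, and $y^\alpha=\prod_iy_i^{\alpha_i}$. Let $\sigma_n$ be the elementary symmetric polynomial of degree $n$ in $K$ variables, one for each item. For $y\in\R^m$, let $q(y)$ be the value of $\sigma_n$ when every item of type $i$ is given the value $y_i/k_i$, and let
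\[ p_x(y)=\prod_a\sum_{i,j}x_{aij}u_{aij}y_i. \]
The program of \cite{AMOV18} is
\begin{equation}\label{eq:cp}
\CP^n=\sup_{x,\alpha}\ \inf_{y,z>0}\ \frac{p_x(y)\,q(\alpha z)}{(yz)^\alpha},
\end{equation}
where $\alpha\in\R^m_{\ge0}$, $x\in[0,1]^T$, and $\sum_{a,j}x_{aij}\le k_i$ for all $i$. We need one classical inequality.

\begin{fact}[\cite{ML57}]\label{fact:ml}
The function $\sigma_n^{1/n}$ is concave on $\R^K_{\ge0}$. Hence so is $\ln\sigma_n$.
\end{fact}

Thus the logarithm of the objective is concave in $(x,\alpha)$. It is convex in $(\ln y,\ln z)$, because $p_x$ and $q$ have nonnegative coefficients. So \eqref{eq:cp} is a convex program.

The polynomial $q$ is homogeneous of degree $n$ and has degree at most $k_i$ in its $i$-th variable. Rescaling $z$, or letting $z_i\to\infty$, shows that the infimum is 0 unless
\begin{equation}\label{eq:alpha}
\textstyle\sum_i\alpha_i=n\quad\text{and}\quad\alpha_i\le k_i\ \text{ for all }i.
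\end{equation}
The assumption $\OPT>0$ again loses nothing. If $\OPT=0$, Hall's theorem gives $d$ agents who between them value fewer than $d$ items. Letting $y_i=\delta\to0$ on the types of these items, with the other variables fixed, makes the objective $O(\delta)$ by \eqref{eq:alpha}. Hence $\CP=0$.

\subsection{Proof of Theorem~\ref{thm:cp}}

\paragraph{The Program Is a Relaxation.}
Let $x$ be the indicator vector of an optimal allocation $S$. For each type, assign distinct items to its triplets in $S$ uniformly at random. Independently of this, let each agent $a$ select one triplet $t\in S_a$, with probability $u_t/u(S_a)$. Let $R$ be the set of the $n$ selected items, and let $\alpha_i$ be the expected number of items of type $i$ in $R$. By symmetry, each item of type $i$ lies in $R$ with probability $\alpha_i/k_i$.

Given $z>0$, let $Z\in\R^K$ equal $z_i$ on the items of type $i$ in $R$, and 0 outside $R$. Jensen's inequality, applied to $\ln$ for each agent and then to $\ln\sigma_n$, gives
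\[ \ln p_x(y)\ge n\ln\OPT+\ln y^\alpha,\qquad
\ln q(\alpha z)=\ln\sigma_n(\Ex Z)\ge\Ex\ln\sigma_n(Z)=\ln z^\alpha. \]
Therefore $\CP\ge\OPT$.

\paragraph{The Final Bids Bound the Program.}
Fix a feasible pair $(x,\alpha)$ satisfying \eqref{eq:alpha}, and take $z=(1,\dots,1)$. Then
\[ q(\alpha z)\le\frac{(\sum_i\alpha_i)^n}{n!}\le e^n. \]
Let $h_i$ be the larger of $e$ and the lowest winning bid of type $i$, and take $y_i=e/h_i\le1$. For a triplet $t$ of type $i$, put
\[ c_t=\min(b_t,e),\qquad g_t=\max(1,b_t/h_i). \]
Considering $b_t\le e$ and $b_t>e$ separately shows that $b_ty_i\le g_tc_t$. Moreover, $g_t=1$ for $t\notin W$. So by (a), for every agent $a$,
\[ \lambda_a\sum_{i,j}x_{aij}u_{aij}y_i\le\Big(\prod_{t\in W_a}g_t\Big)\sum_{t\in T_a}x_tc_t. \]
Take logarithms, apply $\ln s\le s/e$ to the last sum, and add over the agents. Since $W$ holds the $k_i$ largest values $c_t$ of each type, $\sum_{t\in T}x_tc_t\le c(W)$. Since $\alpha_i\le k_i$ and $y_i\le1$, we have $y^{-\alpha}\le\prod_iy_i^{-k_i}$. Together these give
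\[ \sum_a\ln\lambda_a+\ln\frac{p_x(y)}{y^\alpha}
\le\sum_{t=(a,i,j)\in W}\Big(\ln\frac{g_t}{y_i}+\frac{c_t}{e}\Big)
=\sum_{t\in W}\phi(b_t). \]
The equality holds because a winning triplet of type $i$ has $g_t/y_i=\max(h_i,b_t)/e=\max(1,b_t/e)$. By \eqref{eq:alg}, the objective at this $(y,z)$ is at most $\big((1+\eps)e^{1+1/e}\,\NSW(W)\big)^n$. As $(x,\alpha)$ was arbitrary, the theorem follows.\qed

\end{document}
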